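\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}

\title{\bf The Moore-Seiberg axioms, the Verlinde conjecture and
$C_2$-cofiniteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a simple self-contragredient vertex operator algebra with
$V_{(n)}=0$ for $n<0$ and $V_{(0)}=\C\one$. Suppose that a finite family
of irreducible $V$-modules carries chiral correlation functions in genus
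zero and one satisfying the Moore-Seiberg sewing axioms. We prove that
$V$ is $C_2$-cofinite. We assume no unitarity, no finite generation, no
$C_1$-cofiniteness of modules and no growth estimate. In particular,
when the $\N$-gradable weak $V$-modules are completely reducible, the
cofiniteness condition in Huang's proof of the Verlinde conjecture is
equivalent to these axioms. Thus Zhu's conjecture holds for the chiral
algebra of every rational conformal field theory in this sense, unitary
or not.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Verlinde's conjecture \cite{V} has two well-known derivations. Moore
and Seiberg \cite{MS} obtained it from the axioms of rational conformal
field theory. These say that chiral correlation functions form vector
bundles of finite rank and that every way of sewing a surface produces
the same bundle. Huang \cite{H5,H6} obtained it, together with a modular
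tensor category, for simple vertex operator algebras $V$ satisfying
three algebraic conditions:
\begin{enumerate}
\item $V$ has no negative weights, $V_{(0)}=\C\one$, and $V'\cong V$.
\item $V$ is rational: its $\N$-gradable weak modules are completely
reducible.
\item The span $C_2(V)$ of the vectors $u_{-2}v$ has finite codimension.
\end{enumerate}
He used Condition 3, due to Zhu \cite{Z}, to establish the genus-zero
and genus-one properties that Moore and Seiberg had assumed
\cite{H3,H4}.

It is natural to ask whether the two derivations concern the same
algebras. In \cite[Remark 2.2]{H5} it is argued that Condition 3 is
necessary, because it ought to follow from the finiteness of the spaces
of genus-one conformal blocks. However, $V/C_2(V)$ is attached to the
cuspidal cubic, whereas the axioms speak only of smooth curves and their
nodal degenerations. So the necessity of Condition 3 requires a proof.
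The question is closely related to Zhu's conjecture that Condition 2
alone implies Condition 3.

There has been much recent progress on that conjecture. Dong, Gao, Ren
and Zhu \cite{DGRZ} proved it for finitely strongly generated algebras.
Dong, Ren, Xu and Zhu \cite{DRXZ} proved it for unitary ones. The work
closest to ours is that of Liu \cite{Liu}. He showed that a rational $V$
with modular invariant one-point functions is $C_2$-cofinite provided
all its irreducible modules are $C_1$-cofinite. Each of these results
starts either from positivity or from another algebraic cofiniteness
condition.

In this paper we need neither. We prove that the Moore-Seiberg axioms in
genus zero and one imply Condition 3 (Theorem \ref{main}). Under
Conditions 1 and 2 they are therefore equivalent to it. We do not prove
Zhu's conjecture in full. For algebras satisfying Condition 1, what
remains is exactly to derive these axioms from rationality.

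Here is the idea. A vector $v$ of large weight $n$ orthogonal to
$C_2(V)$ is invisible to products of fields from $V$ of total weight
less than $n$. A degree count in genus one shows that $v$ is visible to
products of intertwining operators of much smaller total weight. So we
must pass from intertwining operators back to $V$. For finite orbifolds,
descents of this kind were carried out by Miyamoto \cite{Mi} and Riesen
\cite{R}, and Liu's descent uses $C_1$-cofiniteness. Ours is analytic.
We put the intertwining operators at the $r$-th roots of unity and use
rigidity to cut their correlation function into $r$ pieces with values
in $V$. Each such cut gains a factor $e^{-cn}$ while adding only
$O(n/r)$ to the total weight, so it can be repeated a number of times
proportional to $r$. For large $r$ the gain contradicts an exponential
bound on three-point functions, which we also derive from the axioms.

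The axioms and the main theorem are stated in Section 1. Section 2
contains the genus-one argument, and Section 3 the interpolation
estimates and the exponential bound. The descent and the proof of the
theorem are in Section 4.

\section{Moore-Seiberg systems and the main theorem}

We use the terminology of \cite{FHL}. Throughout, $V$ is a simple vertex
operator algebra satisfying Condition 1.

Let $W^a$, $a\in\A$, be finitely many inequivalent irreducible
$V$-modules, including $W^e=V$ and closed under the contragredient
operation $a\mapsto a'$. Let $h_a$ be the lowest weight of $W^a$. Put
\[
W=\bigoplus_{a\in\A}W^a,\qquad W_n=\bigoplus_{a\in\A}W^a_{(h_a+n)},
\]
and let $P_n$ be the projection onto $W_n$. A vector in
$W^a_{(h_a+n)}$ is {\it homogeneous}, with {\it label} $a$ and
{\it level} $n$.

Fix a nondegenerate invariant bilinear form $(\cdot,\cdot)$ on $W$ with
$(\one,\one)=1$, symmetric or skew-symmetric on each $W^a+W^{a'}$. The
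resulting signs play no role in our estimates. Write
$\Omega_n=\sum w\otimes w^*\in W_n\otimes W_n$ for the dual tensor.

An invertible holomorphic germ $f$ with $f(0)=0$ acts on $W$ by the
usual change-of-variable operator $R(f)$ \cite{H1}. We normalize it so
that $R(f\circ g)=R(f)R(g)$ and $z\mapsto\lambda z$ acts on $W_n$ by
$\lambda^n$. If $f'(0)=1$, then $R(f)$ is the exponential of a series in
the $L(m)$, $m>0$.

A {\it pointed curve} is a compact connected Riemann surface with
$k\ge1$ ordered distinct points, each with a {\it chart}, that is, a germ
of a holomorphic embedding of $(\C,0)$. The following is the part of the
axioms of Moore-Seiberg \cite{MS} and Segal \cite{S} that we use.

\begin{defn}
A {\it Moore-Seiberg system} for $V$ consists of modules $W^a$ as above
and of a finite-dimensional space $\E(X)\subset(W^{\otimes k})^*$ for
each $k$-pointed curve $X$ of genus zero or one. Each $\E(X)$ is the sum
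of its parts with fixed labels, and the following conditions hold.
\begin{description}
\item[(MS1)] {\it Covariance.} The spaces $\E(X)$ are compatible with
isomorphisms and with reordering the points. Replacing a chart $F$ by
$F\circ f$ composes the functionals with $R(f)$. In holomorphic families
they form holomorphic vector bundles, on which evaluation at each vector
is holomorphic.

\item[(MS2)] {\it Spheres.} For points $z_1,\dots,z_k\in\C$ with charts
$z_j+z$, the spaces $\E(X)$ form a local system $\E_k$. Its flat sections
$\varphi(u_1,\dots,u_k;z_1,\dots,z_k)$ satisfy the $L(-1)$-derivative
property. When all labels are $e$, they are the multiples of the
correlation function of $V$. On any sphere, inserting $\one$ at a point
identifies the part with label $e$ there with the space for the remaining
points. For the points $\infty,0$ with their standard charts, $\E(X)$
contains $(\cdot,\cdot)$. For $\infty,1,0$, it consists of matrix
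elements $(u_0,\Y(u_1,1)u_2)$ of intertwining operators.

\item[(MS3)] {\it Sewing.} Take a finite union of pointed spheres whose
charts embed the closed disc of radius $\rho$ with disjoint images. Sew
some pairs of points by $\xi_\nu\xi'_\nu=q_\nu$, so as to obtain a
pointed curve $X_q$ of genus at most one. Let $\varphi$ be in the tensor
product of the spaces of the spheres, with contragredient labels at
paired points. Then
\[
\sum_{(n_\nu)}\varphi\Big(\,\cdot\,\otimes\bigotimes_\nu\Omega_{n_\nu}\Big)
\prod_\nu q_\nu^{n_\nu}
\]
converges absolutely for $|q_\nu|<\rho^2$, locally uniformly in
holomorphic families. When all $q_\nu\ne0$, this gives an isomorphism
from the space of such $\varphi$ onto $\E(X_q)$. In genus zero, the sum
on each vector is continuous in the charts for the topology of uniform
convergence.

\item[(MS4)] {\it Rigidity.} The braided tensor category defined by the
genus-zero data, with simple objects $W^a$ and twist $e^{2\pi iL(0)}$, is
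rigid.
\end{description}
\end{defn}

For the category in (MS4), see \cite{MS,H2,BK}. Its rigidity is in fact
automatic by \cite{EP}, and we list it for convenience.

\begin{thm}\label{main}
Let $V$ be a simple vertex operator algebra satisfying Condition 1. If
$V$ has a Moore-Seiberg system, then $V$ is $C_2$-cofinite.
\end{thm}

\begin{cor}
Let $V$ be a simple vertex operator algebra satisfying Conditions 1 and
2. Then $V$ has a Moore-Seiberg system if and only if it satisfies
Condition 3.
\end{cor}

\begin{proof}
One direction is Theorem \ref{main}, and the other is known. Under
Conditions 1--3, take all irreducible modules and let $\E(X)$ be the
space of conformal blocks. The vector bundle property, factorization and
convergence of sewing are proved in \cite{DGT,G}. The description in
genus zero, including the dependence of sewing on the charts, is given by
\cite{H1,H2,H3}. Rigidity is proved in \cite{H7}.
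\end{proof}

\begin{rema}
Genus one cannot be omitted. The ordinary modules of the simple affine
algebra of $\mathfrak{sl}_2$ at a nonintegral admissible level form a
rigid semisimple braided category with finitely many simple objects
\cite{CHY}, but this algebra is not $C_2$-cofinite.
\end{rema}

From now on we fix a Moore-Seiberg system. By an intertwining operator
we mean one that occurs in (MS2), and we fix a basis of these with
definite labels. We record three standard consequences of the axioms.

First, sewing with M\"obius charts gives the operator product expansions.
If a group of points carrying homogeneous vectors $u_j$ is contracted by
a factor $\mu$, then a flat section of $\E_k$ has a convergent expansion
in the powers
\begin{equation}\label{powers}
\mu^{\,{\rm wt}\,w-\sum_j{\rm wt}\,u_j},
\end{equation}
where $w$ runs over homogeneous vectors of $W$. For two points $z,z'$ the
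expansion is a finite sum
\begin{equation}\label{ope}
\varphi(\dots,u,u',\dots)=\sum_{\Y}\varphi_{\Y}(\dots,\Y(u,z-z')u',\dots),
\end{equation}
with $\varphi_\Y$ flat in $\E_{k-1}$. Several disjoint groups may be
contracted at once.

Second, the twists in a ribbon fusion category are roots of unity
\cite{Va,E}. We fix $\ell\ge1$ with $\ell h_a\in\Z$ for all $a$.

Third, the modules $W^a\otimes W^b$ and the spaces $\E(X)\otimes\E(X)$
form a Moore-Seiberg system for $V\otimes V$.

\medskip
\noindent{\it Constants.} The letter $C$ denotes constants $\ge2$ that
depend only on the system and may change from line to line. Subscripts
indicate further dependence. No constant depends on the vectors inserted,
on their levels, or on the number $M$ introduced below. A family of
elements of $\E_k$ over a compact set of configurations is {\it bounded}
if it has bounded coordinates in finitely many local flat frames.

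\section{Genus one and standard vectors}

Let $\Sch$ be the compact set of injective holomorphic functions on the
unit disc with $f(0)=0$ and $f'(0)=1$. Fix a basis of $\E_3$ at
$(0,1,-1)$ with definite labels. A {\it vertex} is a trilinear form
\[
\Theta(u_0,u_1,u_2)=\varphi(R(f_0)u_0,R(f_1)u_1,R(f_2)u_2;0,1,-1),
\]
with $\varphi$ in this basis and $f_j\in\Sch$. Put
\[
\Theta^n(u_1,u_2)=\sum\Theta(w,u_1,u_2)\,w^*\in W_n,
\qquad \Omega_n=\sum w\otimes w^*.
\]
The {\it mass} of a linear combination is the sum of the absolute values
of its coefficients.

\begin{lemma}\label{vertex}
Consider a bounded family in $\E_3$ at $(0,1,-1)$, composed with changes
of charts. Suppose the new charts are injective and finite on a fixed
disc and have bounded derivatives at $0$. Then on
$W_{n_0}\otimes W_{n_1}\otimes W_{n_2}$ each resulting functional is a
combination of vertices of mass at most $B^{n_0+n_1+n_2+1}$, where $B$
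depends only on the family.
\end{lemma}

\begin{proof}
Each change of chart is $z\mapsto\lambda f(z/\rho)$ with $f\in\Sch$,
$\rho$ fixed and $\lambda$ bounded. On $W_n$ it acts by
$\rho^{-n}\sum_{m\le n}\lambda^mP_mR(f)$. The operator $P_mR(f)$ on $W_n$
is an average of unimodular multiples of the $R(f_\theta)$, where
$f_\theta(z)=e^{i\theta}f(e^{-i\theta}z)$ is again in $\Sch$. In a
finite-dimensional space such an average is a finite convex combination.
\end{proof}

The next proposition is the only place where genus one is used. It is a
degree count for two-point functions at half periods. Liu
\cite[Section 7]{Liu} uses a count of this kind to prove a vanishing
statement, whereas we need a quantitative identity.

\begin{prop}\label{torus}
There is $n_0\ge6$ such that, for $n>n_0$, the tensor $\Omega_n$ is a
combination of mass at most $C^n$ of tensors
\[
\sum\Theta^n(w_1,w_2)\otimes\widetilde\Theta^n(w_1^*,w_2^*).
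\]
Here $\Theta,\widetilde\Theta$ are vertices,
$\sum w_j\otimes w_j^*=\Omega_{n_j}$, and $n_1+n_2\le 2n/3$.
\end{prop}

\begin{proof}
For $t\ne0,\pm1,\infty$ consider the curve
\[
X_t:\quad Y^2=s(1-s)(1-s/t^2),
\]
marked at the points over $s=0$ and $s=\infty$. As local coordinates take
$y=s^{1/2}$ and $\tilde y=s^{-1/2}$, with signs fixed by $Y/y\to1$ and
$tY\tilde y^3\to1$. This is a holomorphic family of pointed curves. Near
each of the four missing values of $t$ it is obtained by sewing pointed
spheres that vary holomorphically with $t$.

Near $t=0$, the annulus $|t|^2<|s|<1$ lifts to two annuli. So $X_t$ is
sewn from two three-pointed spheres, each containing one marked point,
and both sewing parameters equal $t^2$. The coordinates $y/t$ and
$\tilde y$ extend over $t=0$. Near $t=\infty$ the same holds with
parameters $t^{-2}$ and coordinates $y$ and $t\tilde y$. At $t=\pm1$ the
two unmarked branch points collide and the curve has one node. Its
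normalization is the $y$-sphere, and $\tilde y=\pm1/y$ there.

By (MS3), sewing extends the bundle $\E(X_t)$ to a holomorphic vector
bundle on the whole $t$-sphere. By (MS2), its fiber at $t=1$ contains an
element with label $e$ at the node whose value on $u,u'\in W_n$ is
$(\pm1)^n(u,u')$. Choose a meromorphic section $\gamma$ with this value
at $t=1$ and with no pole except at $t=0$. This choice does not depend on
$n$.

For $u,u'\in W_n$, the function $\gamma_t(u,u')$ is holomorphic on
$\C^\times$. Hence
\begin{equation}\label{residue}
\pm(u,u')=\big({\rm Res}_{t=0}+{\rm Res}_{t=\infty}\big)
\frac{\gamma_t(u,u')\,dt}{t-1}.
\end{equation}
Near $t=0$, $\gamma_t(u,u')$ is a finite sum of series
\[
g(t)\sum_{n_1,n_2}t^{2(n_1+n_2)-n}
\sum\psi_t(u,w_1,w_2)\,\widetilde\psi_t(u',w_1^*,w_2^*).
\]
Here $g$ is meromorphic, $\psi_t$ and $\widetilde\psi_t$ are holomorphic
families of three-point functionals, and none of these depends on $n$.
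The factor $t^{-n}$ comes from the change from $y$ to $y/t$.

Terms with $2(n_1+n_2)\ge n+C$ have no residue. Integrate the others over
a fixed small circle and apply Lemma \ref{vertex} to $\psi_t$ and
$\widetilde\psi_t$. The residue at $\infty$ is treated in the same way.
Since $(n+C)/2\le 2n/3$ for large $n$, (\ref{residue}) gives the
assertion.
\end{proof}

We now define the {\it standard vectors} of level $n$ by induction. For
$n\le n_0$ they are the members of a fixed homogeneous basis of $W_n$,
which includes $\one$ when $n=0$. For $n>n_0$ they are the vectors
\begin{equation}\label{standard}
\Theta^n(y_1,y_2),
\end{equation}
where $\Theta$ is a vertex and $y_1,y_2$ are standard of total level at
most $2n/3$. The standard vectors of level $n$ form a compact set.

\begin{cor}\label{omega}
$\Omega_n$ is a combination of mass at most $C^{n+1}$ of tensors
$y\otimes y'$ with $y,y'$ standard. In particular, the standard vectors
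span $W_n$.
\end{cor}

\begin{proof}
Let $C$ be the constant of Proposition \ref{torus}. Choose $B\ge C^6$ so
that the bound $B^{n+1}$ holds for $n\le n_0$. For $n>n_0$, induction
gives mass at most $C^nB^{2n/3+2}\le B^{n+1}$.
\end{proof}

For $u\in W_n$, let $\|u\|$ be the least mass of an expression of $u$ in
standard vectors. This is a norm, and Corollary \ref{omega} gives
\begin{equation}\label{dual}
\|u\|\le C^{n+1}\sup\{|(y,u)| : y\text{ standard of level }n\}.
\end{equation}

For $M\ge1$, let ${\rm B}(M,N)$ be the following statement:
\begin{quote}
$|\Theta(y_0,y_1,y_2)|\le M^{m+1}$ for every vertex $\Theta$ and all
standard $y_0,y_1,y_2$ of total level $m<N$.
\end{quote}

\begin{lemma}\label{products}
Assume ${\rm B}(M,N)$. Let $y_1,y_2$ be standard of levels $n_1,n_2$, let
$\Y$ be in our basis and let $f\in\Sch$. Then
\begin{align*}
\|P_m\Y(y_1,1)y_2\|&\le(CM)^{m+n_1+n_2+1}&&\text{if }m+n_1+n_2<N,\\
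\|P_mR(f)y_1\|,\ \|P_me^{L(-1)}y_1\|&\le(CM)^{m+n_1+1}&&\text{if }m+n_1<N.
\end{align*}
\end{lemma}

\begin{proof}
Pair each vector with a standard vector of level $m$. The result is a
three-point functional, with third argument $\one$ in the last two cases.
Move the points to $0,1,-1$ by a M\"obius transformation, and apply Lemma
\ref{vertex} and (\ref{dual}).
\end{proof}

\section{Interpolation and an exponential bound}

Let $r\ge1$ and $\zeta=e^{2\pi i/r}$. Fix a basis of $\E_{r+1}$ at the
configuration $(0,1,\zeta,\dots,\zeta^{r-1})$. For a homogeneous vector
$v$ and a real number $m\ge0$, define
\[
\Lambda_r(v,m)=\sup\;r^{-w}
\big|\varphi(v,y_0,\dots,y_{r-1};0,1,\zeta,\dots,\zeta^{r-1})\big|.
\]
The supremum is over $\varphi$ in the basis and standard $y_j$ of total
level $w\le m$.

To interpolate multivalued functions we use Deligne's theorem \cite{D}. A
local system on the complement of finitely many hyperplanes in $\C^k$
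underlies an algebraic bundle with a regular singular connection. Since
the complement is affine, the dual bundle is generated by finitely many
algebraic sections. So for each monodromy representation there is a
matrix $G$ of multivalued holomorphic functions such that
\begin{itemize}
\item $G$ has moderate growth and is injective at every point;
\item $GF$ is single-valued for every vector function $F$ with the given
monodromy.
\end{itemize}
We call $G$ a {\it frame matrix}. It depends only on the monodromy, and
so not on the vectors inserted in $F$. Near a general point of a
hyperplane whose local monodromy has order dividing $\ell$, the entries of
$G$ are meromorphic in the $\ell$-th root of a local equation.

By a {\it tree} we mean a trivalent tree with a vertex $\Theta$ at each
node, a level $n_\nu$ on each inner edge and a homogeneous vector at each
end. Its {\it value} is obtained by contracting along the inner edges
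with the $\Omega_{n_\nu}$.

\begin{lemma}\label{tree}
Consider a tree whose ends carry a vector $v$ of level $n$ and standard
vectors $y_1,\dots,y_k$ of total level $w$. Let $L$ be the total level of
its inner edges. Let $0<\delta\le1$, and let $r$ be the least power of
$2$ with $r\ge2k^3/\delta$. Assume ${\rm B}(M,N)$ with
$N>C(n+w)+C_{k,\delta}$. Then the absolute value of the tree is at most
\[
C_{k,\delta}^{\,L+n+w+1}\,M^{C(n+w)+C_{k,\delta}}\,
\sup_{v'}\Lambda_r\big(v',\,w+\delta(n+w)+C_{k,\delta}\big),
\]
where $v'$ runs over the homogeneous components of the vectors $R(f)v$,
$f\in\Sch$.
\end{lemma}

\begin{proof}
The value is the coefficient of $\prod q_\nu^{n_\nu}$ in a sewing series.
By Koebe's growth theorem, (MS3) applies with $\rho=1/10$. By Cauchy's
estimate, the value is at most $200^L$ times the maximum of the sewn
functional on $|q_\nu|=1/200$.

Uniformize the sewn sphere so that the points carrying $v$ and $y_1$ go to
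$0$ and $1$, and the point $\infty$ of one of the original spheres goes to
$\infty$. The sewing data range over a compact set, and the uniformization
depends continuously on them. Hence the points $(0,z_1,\dots,z_k)$ range
over a compact set of configurations. The charts are translates of
$\lambda_jf_j(10z)$, with $f_j\in\Sch$ and $\lambda_j$ in a compact subset
of $\C^\times$. By the continuity in (MS3), the corresponding elements of
$\E_{k+1}$ are bounded. So, up to a factor $C_k^{n+w+1}$, it suffices to
bound on a compact set the vector function
\[
F(z)=\big(\varphi(v',y_1',\dots,y_k';0,z_1,\dots,z_k)\big)_\varphi .
\]
Here $\varphi$ runs over a flat frame, and $v',y_j'$ are homogeneous
components of $R(f_0)v$ and $R(f_j)y_j$.

Let $G$ be a frame matrix. By (\ref{powers}), the function $GF$ has poles
of order at most $w+C_k$ along $z_j=z_l$ and at most $n+w+C_k$ along
$z_j=0$. It is $O(|z_j|^{C_k})$ as $z_j\to\infty$, because the weights of
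$W$ are bounded below. Thus
\[
p(z)=G(z)F(z)\prod_{j<l}(z_j-z_l)^{w+C_k}\prod_jz_j^{n+w+C_k}
\]
is a polynomial of degree at most $D=k(n+w)+C_k$ in each variable.

Choose $k$ disjoint sets $Z_1,\dots,Z_k$, each consisting of
$\lfloor r/k\rfloor$ roots of unity of order dividing $r$. Let $\mu$ be
the least integer with $\mu\lfloor r/k\rfloor>D$. As a function of $z_j$,
the quotient $p/\prod_{\eta\in Z_j}(z_j-\eta)^\mu$ is the sum of its polar
parts. Apply this in each variable in turn. It bounds $p$ on our compact
set by $C_{k,\delta}^{D+1}$ times the largest of its Taylor coefficients,
of order less than $\mu$ in each variable, at the points of
$Z_1\times\dots\times Z_k$. The total order of these coefficients is at
most
\[
k(\mu-1)\le 2k^3(n+w)/r+C_k\le\delta(n+w)+C_k .
\]

By the Leibniz rule we may pass to the Taylor coefficients of $F$, at the
cost of a factor $C_{k,\delta}^{D+1}$. These are correlation functions of
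the vectors $L(-1)^{m_j}y_j'/m_j!$ at distinct $r$-th roots of unity.
Insert $\one$ at the unused roots and estimate the norms by Lemma
\ref{products}. Finally, recover $F$ from $p$ using the injectivity of
$G$.
\end{proof}

The {\it layer} with parameter $s\in\C$ is the set of $r$ points
$\zeta^je^{s/r}$, $j\in\Z/r\Z$. In the next lemma the vector $v$ affects
the estimate only through $n/r$.

\begin{lemma}\label{layer}
Let $p=2$ or $3$. Let $K$ be a compact set of parameters
$(s_1,\dots,s_p)$ with $s_1=0$ and the $e^{s_a}$ distinct. Put a
homogeneous vector $v$ of level $n$ at $0$, and standard vectors of total
level $w$ on the $p$ layers. Let $\varphi$ range over a bounded family in
$\E_{pr+1}$. Assume ${\rm B}(M,N)$ with $N>C(n+w)+C_r$. Then
\[
r^{-w}|\varphi(v,\dots)|\le(C_KM)^{C(w+n/r)+C_r}\,\Lambda_r(v,w^*),
\]
where $n+w^*=(1+1/r)^{p-1}(n+w)+C_r$. Here $C_K$ is independent of $r$,
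while $C_r$ may also depend on $K$ and on the bounded family.
\end{lemma}

\begin{proof}
Put $x_a=e^{s_a}$. Let $F$ list the values of a flat frame on the given
vectors and on their cyclic shifts within the layers $2,\dots,p$. Then $F$
is a multivalued function of $x_2,\dots,x_p$, and its monodromy does not
depend on the vectors. Choose a frame matrix $G$, and regard $GF$ as a
function of $x=x_p$. Write $z=x^{1/r}$.

As $x\to0$, the last layer contracts to the point carrying $v$. By
(\ref{powers}), $F=O(|z|^{-n-w-C_r})$. So $GF$ has a pole at $x=0$ of
order at most an integer
\[
D\le(n+w)/r+C_r .
\]
As $x\to\infty$, all the other points form one group, and the same
expansion together with dilation covariance gives $F=O(|z|^{C_r})$. Hence,
for a suitable integer $D'$ with $D\le D'\le D+C_r$, the rational function
\[
H(x)=r^{-w}\,x^D(x-1)^{-D'}\,G(x)F(x)
\]
is regular at $0$ and vanishes at $\infty$. It is the sum of its polar
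parts at $x_1=1,\dots,x_{p-1}$.

At $x=x_a$ there are $r$ colliding pairs of points, and we apply
(\ref{ope}) to each pair. A term of the expansion has the form
$A\,(z-z_a)^{w'-w+\epsilon}$, where $z_a^r=x_a$ and $|\epsilon|\le C_r$.
Here $A$ is a correlation function with $p-1$ layers and total level $w'$,
in which the vectors on layer $a$ have the form $P_m\Y(y,1)y'$. On a disc
about $x_a$ depending only on $K$, we have
\[
r(z-z_a)=(x-x_a)\,\eta(x),\qquad C_K^{-1}\le|\eta|\le C_K,
\]
with $\eta$ holomorphic. After multiplication by $r^{-w}$, the term
becomes
\[
r^{-\epsilon}\cdot r^{-w'}A\cdot\big((x-x_a)\eta(x)\big)^{w'-w+\epsilon}.
\]

Only terms with $w'\le w+D+C_r$ contribute to the polar part of $H$. Their
number is at most $C_r2^{w+D}$, and the order of the pole is at most
$w+D+C_r$. By Lemma \ref{products}, the product of the norms of the $r$
new vectors is at most $(CM)^{w+w'+r}$. Apply Cauchy's estimates to $G$,
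to the powers of $\eta$ and to the remaining factors of $H$. We find that
$r^{-w}|F|$ is bounded on $K$ by $(C_KM)^{C(w+D)+C_r}$ times the supremum
of the analogous quantities with $p-1$ layers and total level at most
$w+D+C_r$.

For $p=2$ this is the assertion. For $p=3$, apply the argument twice.
\end{proof}

\begin{cor}\label{halving}
Let $r=2^b$ and let $v$ be homogeneous of level $n$. Assume
${\rm B}(M,N)$ with $N>C(n+m)+C_r$. Then
\[
\Lambda_r(v,m)\le(CM)^{C(b+1)(n+m)+C_r}\,\|v\|.
\]
\end{cor}

\begin{proof}
The $2r'$-th roots of unity form two layers of $r'$ points, with
parameters $0$ and $\pi i$. Apply Lemma \ref{layer} for
$r'=r/2,r/4,\dots,1$. Since $\prod_{j\ge0}(1+2^{-j})<5$, the sum of $n$
and the total level never exceeds $5(n+m)+C_r$. At the end we have a
two-point function, which is bounded by ${\rm B}(M,N)$ after inserting
$\one$.
\end{proof}

\begin{thm}\label{bound}
There is $M$ such that ${\rm B}(M,N)$ holds for all $N$.
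\end{thm}

\begin{proof}
Assume ${\rm B}(M,N)$, and let $y_0,y_1,y_2$ be standard of total level
$N$. Let $d\ge1$. In $\Theta(y_0,y_1,y_2)$, replace every vector of level
greater than $n_0$ by its expression (\ref{standard}), and do this $d$
times. We obtain a tree with at most $3\cdot2^d$ ends. Its inner edges
have total level at most $3N$, and its ends carry standard vectors of
total level
\[
T\le(2/3)^dN+3\cdot2^dn_0 .
\]

Take any end as $v$ and apply Lemma \ref{tree} with $\delta=1$, so that
$r\le2^{3d+7}$. Then apply Corollary \ref{halving}, and bound $\|v'\|$ by
Lemma \ref{products}. This gives
\begin{equation}\label{induct}
|\Theta(y_0,y_1,y_2)|\le C_d^{N+1}\,M^{C_*d(2/3)^dN+C_d},
\end{equation}
provided that $N>C_*(2/3)^dN+C_d$. Here $C_*$ depends only on the system.

Fix $d$ with $C_*d(2/3)^d\le1/4$. For $N>4C_d$ the proviso holds, and the
right side of (\ref{induct}) is at most $C_d^{N+1}M^{N/2}$. Now choose
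$M\ge C_d^2$ so large that the required bound holds in total levels up to
$4C_d$; this is possible by compactness. Then ${\rm B}(M,N)$ implies
${\rm B}(M,N+1)$ for every $N$.
\end{proof}

We fix this $M$ and absorb it into the constants from now on.

\section{Rigidity and $C_2$-cofiniteness}

\begin{lemma}\label{vanish}
Let $v\in V_{(n)}$ be orthogonal to $C_2(V)$. If $u_1,\dots,u_r\in V$ are
homogeneous of total weight less than $n$, then
\[
(\one,Y(u_1,z_1)\cdots Y(u_r,z_r)v)=0.
\]
\end{lemma}

\begin{proof}
Li's decreasing filtration \cite{Li} satisfies $F^pV=V$ for $p\le0$,
$F^1V=C_2(V)$ and $u_jF^pV\subset F^{p-j-1}V$. So a vector of weight $n$,
obtained from $\one$ by applying one mode each of vectors of total weight
$m$, lies in $F^{n-m}V$. It lies in $C_2(V)$ if $m<n$. Now move the vertex
operators to the other side of the invariant form. This replaces each
$u_j$ by vectors $L(1)^ku_j$, whose weights are no larger.
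\end{proof}

\begin{lemma}\label{pair}
Let $a\in\A$. Let $\Y_0,\dots,\Y_p$ be the members of our basis with
inputs $W^{a'}$ and $W^a$, where $\Y_0$ is the one with values in $V$.
There is $\xi_a\in W^{a'}\otimes W^a$ such that, modulo components of
positive weight,
\[
\Y_0(\xi_a,1)\equiv\one,\qquad\Y_\nu(\xi_a,1)\equiv0\quad(\nu\ne0).
\]
Here $\Y(u\otimes u',z)$ means $\Y(u,z)u'$.
\end{lemma}

\begin{proof}
Let $U$ be the direct sum of the targets of the $\Y_\nu$. The elements of
$U'$ that annihilate all the vectors $(\Y_\nu(\xi,1))_\nu$ form a
submodule, by the commutator formula. By Schur's lemma, an irreducible
submodule of it would give a linear relation among the $\Y_\nu$. So it is
zero. Hence $W^{a'}\otimes W^a$ maps onto every finite sum of weight
spaces of $U$.
\end{proof}

For $a=e$ we take $\xi_e=\one\otimes\one$. The following estimate is the
main step of the proof.

\begin{prop}\label{gain}
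There is $c\in(0,1/2]$ with the following property. Let $r\ge1/c$, let $n$
be sufficiently large in terms of $r$, and let $v\in V_{(n)}$ be
orthogonal to $C_2(V)$. Then
\[
\Lambda_r(v,m)\le e^{-cn}\,\Lambda_r(v,m+5n/r)\qquad\text{for }0\le m\le cn .
\]
\end{prop}

\begin{proof}
Let $y_0,\dots,y_{r-1}$ be standard, with labels $b_j$ and total level
$w\le n/2$. We must estimate $\varphi(v,y_0,\dots,y_{r-1})$.

\medskip
{\it Step 1: cutting $\varphi$.}
We denote the simple objects of the tensor category by their labels. For
points lying in order on an arc, the space of correlation functions is the
space of morphisms from the tensor product of the labels to $e$. This
identification is compatible with the expansions of adjacent points. The
point $0$ has label $e$ and does not change the space. So, at the cost of
a factor $C_r$, we may assume that $\varphi$ is the composite of morphisms
\[
f_j:a_{j-1}\boxtimes b_j\to a_j\quad(0\le j<r),\qquad a_{-1}=a_{r-1}=e,
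\]
taken from fixed bases. Compose $f_j$ with the evaluation
$a_j\boxtimes a_j'\to e$ to obtain
\[
\hat f_j:a_{j-1}\boxtimes b_j\boxtimes a_j'\to e .
\]

Introduce two more layers,
\[
p_j=\zeta^je^{s/r}\ \text{ with label }a_{j-1},\qquad
p_j'=\zeta^je^{t/r}\ \text{ with label }a_j' .
\]
For $(s,t)=(-i,i)$, the points $p_0,1,p_0',p_1,\zeta,p_1',\dots$ lie in
this order on the unit circle. Let $\psi$ be the flat section
corresponding to $\hat f_0\boxtimes\dots\boxtimes\hat f_{r-1}$. It has two
properties.
\begin{enumerate}
\item[(a)] When the $r$ triples $(p_j,\zeta^j,p_j')$ are contracted, only
vectors of $V$ occur in the expansion of $\psi$.
\item[(b)] Keep $s=-i$ and move $t$ along the imaginary axis to
$t_*=(2\pi-1)i$, so that each $p_j'$ approaches $p_{j+1}$. Expand $\psi$
in these $r$ pairs by (\ref{ope}). Take the term in which every pair is
fused by $\Y_0$, and insert $\one$ for every pair. The result is
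$\lambda\varphi$, where $\lambda\ne0$ does not depend on the vectors.
\end{enumerate}
Property (a) holds by construction. In (b), the functional described is,
up to a nonzero scalar, the composite of
$\hat f_0\boxtimes\dots\boxtimes\hat f_{r-1}$ with the inclusions
$e\to a_j'\boxtimes a_j$. These inclusions are nonzero multiples of the
coevaluations, so (b) follows from (MS4). The last pair has labels $e$ and
plays no role.

\medskip
{\it Step 2: a holomorphic function on a fixed surface.}
Keep $s=-i$ and put $\delta_j=p_j'-p_{j+1}$. Let $H(t)$ be the value of
$\psi$ on $v$, on the $y_j$, and on the vectors
\[
(\delta_j^{L(0)}\otimes\delta_j^{L(0)})\,\xi_{a_j}
\]
placed at the pairs $(p_j',p_{j+1})$. In the expansion (\ref{ope}), the
$j$-th pair contributes $\delta_j^{L(0)}\Y_\nu(\xi_{a_j},1)$. By Lemma
\ref{pair} and (b), near $t_*$ the function $H$ is a power series in
$(t-t_*)^{1/\ell}$ with constant term
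$\lambda\varphi(v,y_0,\dots,y_{r-1})$.

Define a Riemann surface $\Sigma$ from two pieces. One is the
$1/10$-neighborhood of the segment from $i$ to $t_*-i/4$. The other is the
disc $|\sigma|<1$, mapped to the $t$-plane by $t=t_*-i\sigma^\ell/2$. Glue
them along the sheet containing the positive real values of $\sigma$. No
points collide over $\Sigma$ except at $\sigma=0$, so $H$ is holomorphic
on $\Sigma$.

Let $\Delta\subset\Sigma$ be the disc $|t-i|<1/10$. By the two-constants
theorem, there is $\kappa\in(0,1)$ such that
\begin{equation}\label{two}
\big|H|_{\sigma=0}\big|\le\Big(\sup_\Delta|H|\Big)^{\kappa}
\Big(\sup_\Sigma|H|\Big)^{1-\kappa}.
\end{equation}
The surface $\Sigma$ depends only on $\ell$. Hence $\kappa$ is independent
of $r$.

\medskip
{\it Step 3: the bound on $\Sigma$.}
The function $H$ is a sum of at most $C_r$ terms. Each is a product of
powers of the $\delta_j$ with a value $\Psi(s,t)$ of $\psi$ on $v$, the
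$y_j$ and fixed homogeneous vectors of total level at most $C_r$.

Consider the parameters $(-i,t)$ with $t$ in the closure of the first
piece of $\Sigma$ or on the circle $|t-t_*|=1/2$, together with the
parameters
\begin{equation}\label{scaled}
(-i\mu,\ t\mu),\qquad|\mu|=2,\quad t\in\overline\Delta .
\end{equation}
They form a compact set, independent of $r$, on which the three layers
are disjoint. By Lemma \ref{layer}, for $n$ large in terms of $r$, all the
functions $|\Psi|$ are bounded on this set by
\[
Q=C_r\,r^w\,C_0^{\,w+n/r}\,\Lambda_r(v,w+5n/r),
\]
where $C_0$ is independent of $r$. We have used that
$3(n+w)/r+C_r\le5n/r$. By the maximum principle on the $\sigma$-disc,
$|H|\le C_rQ$ on $\Sigma$.

\medskip
{\it Step 4: the bound on $\Delta$.}
Let $t\in\Delta$ and $0<|\mu|\le2$. The numbers $i\mu$, $t\mu$ and
$(t+i)\mu$ are nonzero and have modulus less than $2\pi$. So no points
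collide, and $\Psi(-i\mu,t\mu)$ continues analytically over this punctured
disc.

Let $h$ be the total weight of the vectors on the three layers, so that
$|h-w|\le C_r$. By (a), near $\mu=0$ the function $\mu^h\Psi(-i\mu,t\mu)$
is a convergent sum of terms
\[
(\one,Y(u_0,1)\cdots Y(u_{r-1},\zeta^{r-1})v)\,
\mu^{\sum_j{\rm wt}\,u_j}\,g(\mu).
\]
Here the $u_j$ lie in $V$, the first factor is the value of a rational
function, and $g$ is holomorphic at $0$. By Lemma \ref{vanish}, the sum
vanishes to order at least $n$ at $\mu=0$. In particular it is
single-valued and holomorphic for $|\mu|\le2$. Schwarz's lemma and the
bound at (\ref{scaled}) give $|\Psi(-i,t)|\le2^{h-n}Q$. Therefore
\[
\sup_\Delta|H|\le C_r\,2^{-n/2}Q .
\]

\medskip
{\it Step 5: conclusion.}
Inserting the two bounds in (\ref{two}), we obtain
\[
r^{-w}|\varphi(v,y_0,\dots,y_{r-1})|\le
C_r\,2^{-\kappa n/2}\,C_0^{\,w+n/r}\,\Lambda_r(v,w+5n/r).
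\]
Choose $c\le1/2$ with $(eC_0)^{2c}\le2^{\kappa/2}$. If $w\le cn$ and
$r\ge1/c$, the factor in front of $\Lambda_r$ is at most $C_re^{-2cn}$.
This is at most $e^{-cn}$ for large $n$.
\end{proof}

\begin{prop}\label{primary}
The subspace $C_2(V)+L(-2)V$ has finite codimension in $V$.
\end{prop}

\begin{proof}
Let $v\in V_{(n)}$ be orthogonal to this subspace. We show that $v=0$ if
$n$ is large. The subspace contains $L(-m)V$ for all $m>0$. So $v$ is
primary, and $R(f)v=v$ for $f\in\Sch$.

Let $c$ be as in Proposition \ref{gain}. Fix $d$ with $(2/3)^d\le c/8$ and
put $\delta=c/8$. By (\ref{dual}), $\|v\|\le C^{n+1}|(y,v)|$ for some
standard $y$ of level $n$. Expand $y$ by (\ref{standard}) to depth $d$.
Then $\pm(y,v)$ is the value of a tree with $v$ at one end. There are at
most $2^d$ other ends, of total level at most $cn/8+C_d$.

For large $n$, Lemma \ref{tree} bounds this value by an exponential in $n$
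times $\Lambda_{r'}(v,cn/2)$. Here $r'$ is one of finitely many powers of
$2$. Let $r\ge1/c$ be any power of $2$ larger than all of these. Inserting
$\one$ at the additional roots of unity gives
\begin{equation}\label{lower}
\|v\|\le C_r\,(Cr)^n\,\Lambda_r(v,cn/2),
\end{equation}
with $C$ independent of $r$.

Put $J=\lfloor cr/10\rfloor$, so that $cn/2+5nJ/r\le cn$. Apply
Proposition \ref{gain} $J$ times, and then Corollary \ref{halving}. For
$n$ large in terms of $r$, this gives
\begin{equation}\label{upper}
\Lambda_r(v,cn/2)\le e^{-cJn}\Lambda_r(v,cn)
\le C_r\,e^{-cJn}\,C^{\,n(1+\log_2r)}\,\|v\| .
\end{equation}
Combining (\ref{lower}) and (\ref{upper}), we get
\[
\|v\|\le C_r\Big(r\,C^{\,2+\log_2r}\,e^{-c\lfloor cr/10\rfloor}\Big)^n\|v\| .
\]
Fix $r$ so large that the number in parentheses is less than $1$. Then
$v=0$ for all sufficiently large $n$.
\end{proof}

To remove $L(-2)V$ we pass to a tensor power. Liu \cite{Liu} uses
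$V^{\otimes3}$ for a similar purpose.

\begin{proof}[Proof of Theorem \ref{main}]
Let $R_V=V/C_2(V)$, a commutative graded algebra, and let $\bar\omega$ be
the class of the conformal vector. By Proposition \ref{primary},
$R_V/\bar\omega R_V$ is finite-dimensional. So $R_V$ is a finitely
generated module over $\C[\bar\omega]$, and its Krull dimension is $0$ or
$1$.

The algebra $V\otimes V$ also has a Moore-Seiberg system, and
$R_{V\otimes V}=R_V\otimes R_V$. Applying Proposition \ref{primary} to it,
we see that
\[
(R_V\otimes R_V)/(\bar\omega\otimes1+1\otimes\bar\omega)
\]
is finite-dimensional. Hence $R_V\otimes R_V$ has Krull dimension at most
$1$. Therefore $R_V$ has Krull dimension $0$, and so it is
finite-dimensional.
\end{proof}

\end{document}
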